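\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\fR}{\mathbb{R}}
\newcommand{\fZ}{\mathbb{Z}}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[The Dixmier--Saito theorem for symmetric spaces]{A short proof of the Dixmier--Saito theorem\\ for symmetric spaces}
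\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Voglaire's characterization of the symmetric spaces whose exponential map is a diffeomorphism.
Under his eigenvalue condition, the fundamental vector fields lift to the tangent space, and Gronwall's inequality shows that the lifts are complete. The exponential map is therefore a covering.
No global structure theory is needed, and the Dixmier--Saito theorem for Lie groups comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dixmier \cite{Dix} and Saito \cite{Sai}, the exponential map of a simply connected solvable Lie group is a diffeomorphism precisely when no operator $\ad X$ has a purely imaginary eigenvalue. (Throughout, \emph{purely imaginary} numbers are non-zero.)
For symmetric spaces, Benoist \cite{Ben} treated the quotients of such groups, and Rozanov \cite{Roz} studied when the exponential map is onto or has dense image.
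Voglaire \cite[Theorem~1.1]{Vog} then extended the Dixmier--Saito theorem to all connected symmetric spaces, and tied it to the uniqueness of midpoints.
Our purpose is to prove his theorem, in full generality, by an elementary argument.

\medskip

We work with symmetric spaces in the sense of Loos \cite{Loo}.
A \emph{symmetric triple} $(G,H,\sigma)$ consists of a connected Lie group $G$, an involutive automorphism $\sigma$, and an open subgroup $H$ of the group of fixed points of $\sigma$.
The connected symmetric spaces are the quotients $M=G/H$, with symmetries
\[
s_{gH}(lH)=g\sigma(g^{-1}l)H .
\]
We do not require the action of $G$ to be effective.
Write $\g=\h\oplus\m$ for the splitting of $\Lie(G)$ into the eigenspaces of $\sigma$ for $+1$ and $-1$.
The tangent space at $o=eH$ is identified with $\m$. Its Lie triple bracket and its exponential map are
\[
[X,Y,Z]=[[X,Y],Z],\qquad \Exp X=\exp(X)\,o .
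\]
A \emph{midpoint} of $x,y\in M$ is a solution $z$ of $s_zx=y$.

\begin{thm}[Voglaire]
\label{thm:main}
For a connected symmetric space $M$, a point $o\in M$, and any symmetric triple $(G,H,\sigma)$ with $M\cong G/H$, these five properties are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item \label{c:mid} no pair of points of $M$ has two distinct midpoints;
\item \label{c:inj} $\Exp:T_oM\to M$ is injective;
\item \label{c:diff} $\Exp:T_oM\to M$ is a diffeomorphism;
\item \label{c:lts} $M$ is simply connected and, for every $X\in T_oM$, the operator $Y\mapsto[Y,X,X]$ has no eigenvalue in $(-\infty,0)$;
\item \label{c:ad} $M$ is simply connected and, for every $X\in\m$, the operator $\ad X$ on $\g$ has no purely imaginary eigenvalue.
\end{enumerate}
\end{thm}

The proof in \cite{Vog}, the only one we know of, has two substantial steps.
The implication \ref{c:lts}$\Rightarrow$\ref{c:diff} uses the Dixmier--Saito theorem and Benoist's result in the solvable case, and a Cartan involution commuting with $\sigma$ and the global Cartan decomposition in the semisimple case. The two cases are joined by means of a $\sigma$-stable Levi decomposition and of theorems on the topology of subgroups of simply connected groups.
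In \ref{c:inj}$\Rightarrow$\ref{c:lts}, simple connectedness is deduced from the fibration of $M$ over a compact symmetric space \cite{Koh,Loo}.

We use none of these results. Both steps follow at once from the next statement, which is Theorem~\ref{thm:main} for the universal cover of $M$, but which is easier to prove directly.

\begin{thm}
\label{thm:cover}
If no operator $\ad X$ with $X\in\m$ has a purely imaginary eigenvalue, then $\Exp:\m\to G/H$ is a smooth covering map.
\end{thm}

The hypothesis makes $\Exp$ a local diffeomorphism, so the vector fields generating the action of $G$ can be pulled back to $\m$.
It suffices to show that the pulled-back fields are complete, and this is a question about an explicit differential equation in the Lie algebra.
For semisimple $\g$, the Killing form bounds the solutions. Along an abelian ideal, the equation is affine.

Apart from basic facts on Lie groups, coverings and ordinary differential equations, we quote two textbook results.
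\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \label{F:exp} After left translation to the identity, the differential of $\exp:\g\to G$ at $X$ is $(1-e^{-\ad X})/\ad X$ \cite[Chapter~II, Theorem~1.7]{Hel}.
\item \label{F:ss} If a real Lie algebra $\g$ is semisimple (its radical is zero), then its Killing form is non-degenerate, and each derivation of $\g$ is $\ad U$ for a unique $U\in\g$ \cite[Chapter~I]{Kna}.
\end{enumerate}

Several ideas below come from earlier work.
The lemmas of Section~\ref{sec:easy} are those of \cite{Vog}, reproved here with small shortcuts; for groups, compare Lemma~\ref{lem:inj} with \cite{Lai}.
Induction over abelian normal subgroups is the classical method in this subject, and \cite{Vog} uses it following \cite{Roz}; we apply it to a differential equation instead of a group.
Moskowitz and Sacksteder \cite[Theorem~5.8]{MS} have already reproved part of the Dixmier--Saito theorem by means of differential equations.
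The formula for the lifted fields is known (see for instance \cite{DP}), and the passage from complete fields to a covering is a standard argument in the manner of Ehresmann and Palais \cite{Pal}.
Our estimate in the semisimple case is the Gauss lemma, as in the Cartan--Hadamard theorem. Extensions of that theorem under a curvature or a path continuation hypothesis are given in \cite{Nee} and \cite{CFH}.
What we add is the direct proof of completeness for an arbitrary symmetric pair.
The further results of \cite{Vog}, on the structure of these spaces and on double triangles, are not treated here.

Section~\ref{sec:easy} contains the elementary lemmas on midpoints and eigenvalues. Section~\ref{sec:complete} establishes completeness and deduces Theorems~\ref{thm:cover} and~\ref{thm:main}.

\section{Midpoints and eigenvalues}
\label{sec:easy}

Fix a symmetric triple $(G,H,\sigma)$ and put $M=G/H$.
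Since $G$ acts transitively by automorphisms of $M$, the conditions of Theorem~\ref{thm:main} do not depend on the base point, and we take $o=eH$.
The component of $Z\in\g$ in $\m$ is written $Z_\m$.
For $X\in\m$, the operator $\ad X$ maps $\h$ into $\m$ and $\m$ into $\h$.

\begin{defn}
A finite-dimensional real Lie algebra with involution $(\g,\sigma)$ is \emph{locally exponential} if $\ad X$ has no purely imaginary eigenvalue for any $X\in\m$.
\end{defn}

\begin{lem}
\label{lem:eig}
Let $X\in\m$ and $c>0$. Then $ic$ is an eigenvalue of $\ad X$ if and only if $-c^2$ is an eigenvalue of $(\ad X)^2|_\m=[\,\cdot\,,X,X]$, if and only if $-c^2$ is an eigenvalue of $(\ad X)^2|_\h$.
\end{lem}

\begin{proof}
As $\ad X$ is real, $ic$ is an eigenvalue exactly when $V=\ker((\ad X)^2+c^2)$ is non-zero.
We have $V=(V\cap\h)\oplus(V\cap\m)$, and $\ad X$ is an automorphism of $V$ exchanging the two summands. So they have the same dimension.
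\end{proof}

\begin{lem}
\label{lem:mid}
If no pair of points has two distinct midpoints, then $\Exp$ is injective.
If $\Exp$ is bijective, then each pair of points has exactly one midpoint.
\end{lem}

\begin{proof}
The formula for the symmetries gives $s_{\Exp X}\,o=\Exp 2X$.
Under the first hypothesis, $\Exp X=\Exp Y$ therefore implies $\Exp(X/2)=\Exp(Y/2)$, and so $\Exp(2^{-n}X)=\Exp(2^{-n}Y)$ for all $n\ge0$. The map $\Exp$ is injective near $0$, whence $X=Y$.
Under the second hypothesis, the same formula shows that $\Exp(X/2)$ is the one midpoint of $o$ and $\Exp X$. Every pair can be moved by $G$ to a pair of this form.
\end{proof}

\begin{lem}
\label{lem:inj}
If $\Exp$ is injective, then $(\g,\sigma)$ is locally exponential.
\end{lem}

\begin{proof}
Otherwise, after rescaling, some $X\in\m$ is such that $\ad X$ has the eigenvalue $i\pi$.
Lemma~\ref{lem:eig} provides a non-zero $W\in\h$ with $(\ad X)^2W=-\pi^2W$.
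Then $[W,X]\ne0$ and
\[
e^{-\ad X}W=(\cos\pi)\,W-\tfrac{\sin\pi}{\pi}\,[X,W]=-W .
\]
Since $\exp(tW)$ fixes $o$, we get
\[
\Exp(e^{t\ad W}X)=\exp(tW)\exp(X)\,o=\exp(X)\exp(-tW)\,o=\Exp X .
\]
Thus $\Exp$ is constant on a curve in $\m$ with initial velocity $[W,X]\neq0$, a contradiction.
\end{proof}

\section{Complete vector fields and coverings}
\label{sec:complete}

From here until the proof of Theorem~\ref{thm:main}, $(\g,\sigma)$ is locally exponential.
For $X\in\m$, put
\[
S_X=\frac{\sinh(\ad X)}{\ad X}=\sum_{k\ge0}\frac{(\ad X)^{2k}}{(2k+1)!}.
\]
This operator preserves $\m$. It is invertible, because the zeros of $\sinh(z)/z$ are purely imaginary.
Hence each $Z\in\g$ defines a vector field $\xi_Z(X)=S_X^{-1}(e^{-\ad X}Z)_\m$ on $\m$, which is smooth in $(Z,X)$ and linear in $Z$.
Its integral curves are the solutions of
\begin{equation}
\label{eq:ode}
S_X\dot X=(e^{-\ad X}Z)_\m .
\end{equation}

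\begin{lem}
\label{lem:lift}
The map $\Exp$ is a local diffeomorphism, and each solution of \eqref{eq:ode} defined at $t=0$ satisfies $\Exp X(t)=\exp(tZ)\Exp X(0)$.
\end{lem}

\begin{proof}
Identify the tangent space at $\Exp X$ with $\m$ through the action of $\exp X$.
By \ref{F:exp}, the differential of $\Exp$ at $X$ sends $Y\in\m$ to
\[
\Bigl(\frac{1-e^{-\ad X}}{\ad X}\,Y\Bigr)_{\m}=S_XY,
\]
since only the even powers of $\ad X$ contribute. This is Helgason's formula, and it proves the first claim.
The curve $\exp(tZ)\Exp X=\exp(X)\exp(te^{-\ad X}Z)\,o$ has initial velocity $(e^{-\ad X}Z)_\m$.
So $\xi_Z$ is $\Exp$-related to the generator of the flow $\exp(tZ)$ on $M$, which proves the second.
\end{proof}

The next two statements involve the Lie algebra alone.
The first uses the elliptic part of the real Jordan decomposition, which we construct by hand.

\begin{lem}
\label{lem:killing}
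If $\g$ is semisimple, its Killing form $B$ is positive definite on $\m$.
\end{lem}

\begin{proof}
Let $X\in\m$, and split $\g_\fC$ into the generalized eigenspaces $\g_\lambda$ of $\ad X$. They satisfy
\[
[\g_\lambda,\g_\mu]\subset\g_{\lambda+\mu},\qquad
\overline{\g_\lambda}=\g_{\bar\lambda},\qquad
\sigma\g_\lambda=\g_{-\lambda}.
\]
Let $D$ act on $\g_\lambda$ as multiplication by $i\im\lambda$.
The three relations show in turn that $D$ is a derivation, that it preserves $\g$, and that $\sigma D\sigma=-D$.
By \ref{F:ss}, $D=\ad U$ for a unique $U\in\g$, and uniqueness gives $\sigma U=-U$.
So $U\in\m$, and local exponentiality forces all the eigenvalues $i\im\lambda$ of $D$ to vanish.
The eigenvalues of $\ad X$ are thus real, and $B(X,X)=\tr(\ad X)^2\ge0$.

Finally, $B$ is non-degenerate and $\sigma$-invariant, so $\h\perp\m$ and $B$ is non-degenerate on $\m$. A non-degenerate positive semidefinite form is positive definite.
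\end{proof}

\begin{prop}
\label{prop:complete}
For every $Z\in\g$, the vector field $\xi_Z$ is complete.
\end{prop}

\begin{proof}
We argue by induction on $\dim\g$. Let $X:I\to\m$ be a maximal solution of \eqref{eq:ode}.
To get $I=\fR$, it is enough to bound $X$ on each bounded subinterval of $I$.

Suppose first that $\g$ is semisimple; this includes $\g=0$.
Invariance of $B$ gives $B(X,[X,\cdot\,])=0$. Together with $\h\perp\m$, this yields
\[
B(X,\dot X)=B(X,S_X\dot X)=B(X,e^{-\ad X}Z)=B(X,Z_\m).
\]
In the Euclidean norm on $\m$ provided by Lemma~\ref{lem:killing}, the derivative of $\sqrt{1+|X|^2}$ is therefore at most $|Z_\m|$ in absolute value, and the bound follows.

Suppose now that $\g$ is not semisimple. Let $\fa$ be the last non-zero term of the derived series of its radical. This is an abelian ideal, stable under $\sigma$.
The quotient $\g/\fa$ is locally exponential, since passing to a quotient creates no new eigenvalue.
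The image of $X(t)$ in $\m/(\fa\cap\m)$ solves equation \eqref{eq:ode} for $\g/\fa$ and the image of $Z$, so by induction it extends to a solution on $\fR$.
Composing with a linear section of $\m\to\m/(\fa\cap\m)$, we obtain a smooth curve $Y:\fR\to\m$ such that
\[
A(t)=X(t)-Y(t)\in\fa\cap\m\qquad(t\in I).
\]

Now $\ad A$ maps $\g$ into $\fa$ and vanishes on $\fa$, while $\ad Y$ preserves $\fa$.
A product of factors $\ad Y$ and $\ad A$ is thus zero as soon as $\ad A$ occurs twice, and is zero on $\fa$ as soon as $\ad A$ occurs once.
Expanding the power series, we see that $S_{Y+A}$ and $e^{-\ad(Y+A)}$ are affine functions of $A\in\fa\cap\m$, and that $S_{Y+A}\dot A=S_Y\dot A$.
Equation \eqref{eq:ode} becomes
\[
\dot A=S_Y^{-1}\Bigl(\bigl(e^{-\ad(Y+A)}Z\bigr)_\m-S_{Y+A}\dot Y\Bigr).
\]
The right-hand side is affine in $A$, with coefficients that are continuous functions of $t$ on the whole of $\fR$.
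In any norm, we thus have $|\dot A|\le C(1+|A|)$ on each bounded subinterval of $I$, for some constant $C$. By Gronwall's inequality $A$ is bounded there, and so is $X=Y+A$.
\end{proof}

Both theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Proposition~\ref{prop:complete}, the time-one flow $\Phi_Z$ of $\xi_Z$ is a diffeomorphism of $\m$. It depends smoothly on $Z$, and its inverse is $\Phi_{-Z}$.
By Lemma~\ref{lem:lift}, $\Exp$ is a local diffeomorphism and
\[
\Exp\Phi_Z(X)=\exp(Z)\Exp X .
\]
The image of $\Exp$ is thus invariant under the connected group $G$, so it is all of $M$.

Let $p\in M$ and let $F=\Exp^{-1}(p)$, a discrete set.
In a complement of the isotropy algebra of $p$ in $\g$, choose an open ball $\Omega$ about $0$ which $Z\mapsto\exp(Z)p$ maps diffeomorphically onto an open set $N\subset M$.
The continuous map
\[
\Omega\times F\to\Exp^{-1}(N),\qquad (Z,X)\mapsto\Phi_Z(X),
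\]
has the continuous inverse $X'\mapsto(Z,\Phi_{-Z}(X'))$, where $Z\in\Omega$ is determined by $\exp(Z)p=\Exp X'$.
It turns $\Exp$ into the projection $\Omega\times F\to\Omega\cong N$. Hence $N$ is evenly covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:mid} gives \ref{c:diff}$\Rightarrow$\ref{c:mid}$\Rightarrow$\ref{c:inj}, and Lemma~\ref{lem:eig} gives \ref{c:lts}$\Leftrightarrow$\ref{c:ad}.
Assume \ref{c:inj}. By Lemma~\ref{lem:inj} the eigenvalue condition of \ref{c:ad} holds, so by Theorem~\ref{thm:cover} the map $\Exp$ is an injective covering. Then $M\cong\m$ is simply connected, which proves \ref{c:ad}.
Assume \ref{c:ad}. By Theorem~\ref{thm:cover}, $\Exp$ is a smooth covering of a simply connected manifold by the connected manifold $\m$, which proves \ref{c:diff}.
\end{proof}

\begin{ex}
Let $L$ be a connected Lie group, viewed as the quotient of $L\times L$ by the diagonal, with $\sigma$ exchanging the factors.
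Here $\m$ consists of the pairs $(X,-X)$ with $X\in\Lie(L)$, and $\Exp(X,-X)=\exp 2X$.
By Theorem~\ref{thm:main}, the exponential map of $L$ is a diffeomorphism if and only if $L$ is simply connected and no $\ad X$ has a purely imaginary eigenvalue. This is the Dixmier--Saito criterion.

Such a group is automatically solvable.
Indeed, let $\fs$ be the quotient of $\Lie(L)$ by its radical. Lemma~\ref{lem:killing}, applied to $\fs\times\fs$, shows that the Killing form of $\fs$ is positive definite.
Each $\ad X$ is skew-symmetric for this form, so $\tr(\ad X)^2\le0$ for all $X\in\fs$. Hence $\fs=0$.
\hfill$\lhd$
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ben}
Y.~Benoist, \emph{Multiplicit\'e un pour les espaces sym\'etriques exponentiels}, M\'em. Soc. Math. France (N.S.) \textbf{15} (1984), 1--37.

\bibitem{CFH}
I.~P. Costa e Silva, J.~L. Flores and K.~P.~R. Honorato, \emph{Path-lifting properties of the exponential map with applications to geodesics}, arXiv:2107.14328.

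\bibitem{Dix}
J.~Dixmier, \emph{L'application exponentielle dans les groupes de Lie r\'esolubles}, Bull. Soc. Math. France \textbf{85} (1957), 113--121.

\bibitem{DP}
M.~Duflo and E.~Petracci, \emph{Symmetric pairs and Gorelik elements}, J. Algebra \textbf{313} (2007), 125--164.

\bibitem{Hel}
S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{Kna}
A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Koh}
S.~S. Koh, \emph{On affine symmetric spaces}, Trans. Amer. Math. Soc. \textbf{119} (1965), 291--309.

\bibitem{Lai}
H.~L. Lai, \emph{On the singularity of the exponential map on a Lie group}, Proc. Amer. Math. Soc. \textbf{62} (1977), 334--336.

\bibitem{Loo}
O.~Loos, \emph{Symmetric Spaces I: General Theory}, Benjamin, 1969.

\bibitem{MS}
M.~Moskowitz and R.~Sacksteder, \emph{The exponential map and differential equations on real Lie groups}, J. Lie Theory \textbf{13} (2003), 291--306.

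\bibitem{Nee}
K.-H. Neeb, \emph{A Cartan--Hadamard theorem for Banach--Finsler manifolds}, Geom. Dedicata \textbf{95} (2002), 115--156.

\bibitem{Pal}
R.~S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{Roz}
P.~K. Rozanov, \emph{On the exponentiality of affine symmetric spaces}, Funktsional. Anal. i Prilozhen. \textbf{43} (2009), no.~1, 68--80.

\bibitem{Sai}
M.~Saito, \emph{Sur certains groupes de Lie r\'esolubles}, I, II, Sci. Papers College Gen. Ed. Univ. Tokyo \textbf{7} (1957), 1--11, 157--168.

\bibitem{Vog}
Y.~Voglaire, \emph{Strongly exponential symmetric spaces}, Int. Math. Res. Not. IMRN (2014), no.~21, 5974--5993; arXiv:1303.5925.

\end{thebibliography}

\end{document}
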